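\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{Def}{Definition}

\tikzset{>=stealth,
  strand/.style={thick,->,rounded corners=2pt},
  halo/.style={white,line width=5pt},
  bandarc/.style={gray,thick,->}}

\title[A short proof for almost positive links]
{A short proof that almost positive links are strongly quasipositive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Strongly quasipositive links, almost positive links, band generators,
canonical Seifert surfaces}
\subjclass[2020]{57K10}

\begin{document}
\begin{abstract}
Feller, Lewark and Lobb showed that a diagram with only one negative crossing
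always represents a strongly quasipositive link. We give a short proof that
uses nothing about strong quasipositivity beyond its definition: after
rerouting at most two strands, Yamada's braiding procedure produces the
required braid, on no more strands than the diagram has Seifert circles.
The same method reproves their characterization of quasipositive canonical
surfaces.
\end{abstract}
\maketitle

\section*{Introduction}
Strong quasipositivity, a notion due to Rudolph, is defined in terms of the
\emph{band generators}
\[
\sigma_{i,j}=(\sigma_i\cdots\sigma_{j-2})\,\sigma_{j-1}\,
(\sigma_i\cdots\sigma_{j-2})^{-1},\qquad 1\leq i<j\leq n,
\]
of the braid group. The braid $\sigma_{i,j}$ exchanges the $i$th and $j$th
strands by a positive half twist that passes over all strands in between.
An oriented link is \emph{strongly quasipositive} if it is the closure of a
product of band generators. Such a closure bounds a surface made of $n$
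parallel disks and one half-twisted band for each factor, and surfaces isotopic
to one of these are called \emph{quasipositive}. By \cite{Rud92}, this agrees
with the description by subsurfaces of torus link fibers used in \cite{FLL}.
Neither diagrams nor surfaces are assumed to be connected.

\subsection*{Main results}
A diagram with exactly one negative crossing is called \emph{almost positive},
and so is the link it represents. The purpose of this text is to give a simple
proof of the following theorem, which settled a question of
Stoimenow \cite[Question~4]{Sto}.

\begin{theoremA}[Feller--Lewark--Lobb \cite{FLL}]\label{thm:A}
Every almost positive link is strongly quasipositive.
\end{theoremA}

The corresponding statement for positive links is due to Rudolph \cite{Rud99}
and Nakamura \cite{Nak}. Closures of almost positive braids were treated
independently by Hamer, Ito and Kawamuro \cite[Theorem~3.1]{HIK}.
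The proof in \cite{FLL} consists of two inductions on Seifert surfaces, with
seven and six cases, the second of which ends in eight diagrams that are
examined one by one. It relies on Rudolph's theorems about Murasugi sums and
subsurfaces of quasipositive surfaces. Another route has been opened by a
recent preprint of Iida and Suzuki \cite{IS}, according to which it is enough
to check that the Bennequin inequality is sharp. Their argument uses convex
surface theory and the contact invariant in sutured Floer homology.
The proof given here needs none of these results. It is a sequence of explicit
moves that leads from the diagram to the braid.

The same moves give the other main theorem of \cite{FLL}. Write $\Sigma(D)$ for
the \emph{canonical surface} that Seifert's algorithm assigns to a diagram $D$.
The \emph{Seifert graph} $\Gamma(D)$ has a vertex for each Seifert circle and
an edge for each crossing. The \emph{weight} $w$ of a path or cycle is the sum
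of the signs of its crossings.

\begin{theoremA}[Feller--Lewark--Lobb \cite{FLL}]\label{thm:B}
The surface $\Sigma(D)$ is quasipositive precisely when $w(C)>0$ for each cycle
$C$ in $\Gamma(D)$.
\end{theoremA}

\subsection*{Approach to proofs}
An \emph{underpass} is a segment of a link diagram that is the lower strand at
each of its crossings, and an \emph{overpass} is defined likewise.
We use one move throughout.
\begin{itemize}
\item[(R)] \emph{Rerouting.} An underpass may be erased and redrawn, beneath
everything else, along any embedded path with the same endpoints. An overpass
may be redrawn above everything else in the same way.
\end{itemize}
These are isotopies of the link that take place below and above the projection
sphere, respectively.

A positive diagram consists of disjoint circles joined by positive bands, and
Yamada's procedure \cite{Yam} turns it into a product of band generators;
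compare \cite{Nak}. The key observation is that this still works when the bands
are allowed to cross circles, always in the same direction, provided that each
circle lies either over all bands that cross it or under all of them.
We call such pictures \emph{band diagrams}. It then remains to turn an almost
positive diagram into a band diagram. For this we keep the case distinction of
\cite{Sto,FLL}.

\begin{Def}
An almost positive diagram has \emph{type~I} if the negative crossing is the
only crossing between its two Seifert circles, and \emph{type~II} otherwise.
\end{Def}

Type~I takes one rerouting, which is a form of the move of Murasugi and
Przytycki \cite{MP}. (Bodin and Borodzik \cite{BB} have combined that move with
braiding to find quasipositive braids for certain links of complex curves.)
Type~II takes two reroutings, one below and one above the diagram, and this is
where both kinds of circle are needed.

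\subsection*{Outline of the paper}
Section~\ref{sec:band} deals with band diagrams. Theorem~\ref{thm:A} is the
union of Propositions~\ref{prop:I} and~\ref{prop:II}, proven in
Sections~\ref{sec:I} and~\ref{sec:II}. Section~\ref{sec:can}, which is not
needed for Theorem~\ref{thm:A}, contains the proof of Theorem~\ref{thm:B}.

\section{Band diagrams}\label{sec:band}

\begin{definition}
A \emph{band diagram} $B$ in $S^2$ consists of
\begin{itemize}
\item finitely many disjoint oriented \emph{circles}, each labeled \emph{high}
or \emph{low}, and
\item finitely many disjoint oriented \emph{arcs} with endpoints on the circles,
\end{itemize}
such that wherever an arc meets a circle, endpoints included, it is transverse
to the circle and points from the circle's left to its right.

The link $L(B)$ is obtained from the circles by surgery along a narrow band
following each arc. The two edges of the band cross each other once,
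positively. Both pass under the high circles and over the low circles that the
interior of the arc meets. See Figure~\ref{fig:band}.
\end{definition}

\begin{proposition}\label{prop:band}
If $B$ is a band diagram with $n$ circles and $m$ arcs, then $L(B)$ is the
closure of a product of $m$ band generators on $n$ strands.
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\scriptsize]
\foreach \x/\t in {0/low,0.8/high,1.6/low,2.4/high}{
  \draw[strand] (\x,-1)--(\x,1);
  \node[anchor=base] at (\x,-1.35) {\t};}
\draw[bandarc] (0,0)--(2.4,0);
\begin{scope}[xshift=4cm]
\draw[strand] (1.6,-1)--(1.6,1);
\draw[halo] (1.45,0.2)--(1.75,0.2);
\draw[halo] (1.45,-0.2)--(1.75,-0.2);
\draw[strand] (2.4,-1)--(2.4,-0.2)--(2.2,-0.2)--(1.8,0.2)--(0,0.2)--(0,1);
\draw[halo] (1.9,-0.1)--(2.1,0.1);
\draw[strand] (0,-1)--(0,-0.2)--(1.8,-0.2)--(2.2,0.2)--(2.4,0.2)--(2.4,1);
\draw[halo] (0.8,-0.5)--(0.8,0.5);
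\draw[strand] (0.8,-1)--(0.8,1);
\end{scope}
\begin{scope}[xshift=9.2cm]
\draw[dotted] (0,0) circle (1);
\draw[gray,thick] (200:1)--(35:1);
\foreach \a/\n in {200/1,115/2,275/3,35/4}{
  \fill (\a:1) circle (1.6pt);
  \node at (\a:1.28) {$p_{\n}$};}
\node at (325:1.25) {$\Omega$};
\end{scope}
\end{tikzpicture}
\caption{An arc, its band, and the corresponding chord.}
\label{fig:band}
\end{figure}

The circles cut $S^2$ into \emph{regions}. A boundary circle of a region $X$ is
a \emph{source} of $X$ if $X$ lies to its right, and a \emph{sink} of $X$
otherwise. The arcs traverse $X$ in \emph{segments}, each running from a source
to a sink, and these cut $X$ into \emph{faces}. The next lemma adapts Yamada's
procedure \cite{Yam} to band diagrams; the use of faces follows
Vogel \cite{Vog}.

\begin{lemma}\label{lem:braid}
Without changing $L(B)$ or the numbers of circles and arcs, one can make the
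circles concentric and equally oriented, and the arcs radial.
\end{lemma}

\begin{proof}
Suppose that a face of a region $X$ touches two distinct sinks $k_1,k_2$, or
two distinct sources $k_1,k_2$. Push a parallel copy of $k_2$ into $X$, and
replace $k_1$ by its connected sum with this copy along a path in the face.
Keep the label of $k_1$. We call this a \emph{slide}. The orientations match
because $X$ lies to the same side of $k_1$ and $k_2$, and arcs cross the copy
from left to right because they meet $k_2$ in that direction. So the result is
a band diagram. Its link is obtained by rerouting a short piece of $k_1$, above
the diagram if $k_1$ is high and below it if $k_1$ is low.

Only finitely many slides can be made in succession. To see this, consider the
tree $T$ whose $n+1$ vertices are the regions, with an edge for each circle,
directed from the region on its left to the region on its right. A slide of
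sinks replaces two edges $X\to Y_1$ and $X\to Y_2$ by $X\to Y_1\to Y_2$.
Vertices that were joined by a directed path still are, and $Y_1,Y_2$ is a new
such pair. So the number of such pairs increases. The same holds for sources,
with the arrows reversed.

Once no slide is possible, each face touches at most one source and at most one
sink. Two faces that are adjacent along a segment touch the same source and
sink, namely those at the ends of the segment. Since regions are connected,
each region therefore has at most one source and at most one sink.
Thus $T$ is a directed path, and after an isotopy of $S^2$ the circles are
concentric and equally oriented. The segments are disjoint and run across the
annuli between consecutive circles, so they can be made radial one annulus at a
time, working outwards.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
Apply Lemma~\ref{lem:braid}, and perturb the arcs to lie at distinct angles.
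Then $L(B)$ is the closure of an $n$-strand braid with one factor for each arc.
View this braid as a motion of points $p_1,\dots,p_n$ in a half-plane whose
coordinates are radius and height. The factor of an arc between the $i$th and
$j$th circles is the positive half twist along a path from $p_i$ to $p_j$ that
is monotone in the radius, and that passes below the high points and above the
low points in between. This description determines the path up to isotopy.

We are free to choose the heights of the points. Place them on a round
circle~$\Omega$, the high ones on its upper half and the low ones on its lower
half. Then the straight chord from $p_i$ to $p_j$ fits the description; see
Figure~\ref{fig:band}. Now move the points along $\Omega$, without collisions,
until all of them lie on the lower half, and carry the chords along. No chord
ever meets a third point. So this motion conjugates all factors simultaneously
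to positive half twists along chords that pass above all points in between.
These are band generators.
\end{proof}

The picture of band generators as chords of a circle is a familiar one from the
study of the Birman--Ko--Lee monoid \cite{BKL,BDM}.

\section{Diagrams of type I}\label{sec:I}
This section establishes the first half of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:I}
A diagram of type~I with $n$ Seifert circles and $m$ crossings represents the
closure of a product of $m-1$ band generators on $n-1$ strands.
\end{proposition}

We draw a link diagram as its Seifert circles, joined by one arc for each
crossing. Orient the arcs to point from left to right at both ends. This is a
band diagram whose arcs meet circles only at their endpoints, except that some
bands may be negative. Regions, sources and sinks are defined as before.
The following curve will guide the rerouting for both types.

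\begin{lemma}\label{lem:curve}
In any link diagram, let $e$ be an arc from $k$ to $k'$. There is an oriented
simple closed curve $\delta$, disjoint from the Seifert circles, such that
\begin{enumerate}
\item each arc from $k$ to $k'$ crosses $\delta$ exactly once, from right to
left, and
\item each other arc crosses $\delta$ at most once, from left to right.
\end{enumerate}
It may be chosen arbitrarily close to the union $S$ of $k$, the arcs starting
on $k$, and the circles on which these arcs end.
\end{lemma}

\begin{proof}
Let $X$ be the region containing $e$. Remove from $S$ the circle $k'$ and the
arcs from $k$ to $k'$, and let $N$ be a thin regular neighborhood of the rest
in $\overline X$. The frontier of $N$ consists of simple closed curves in $X$,
which we orient to have $N$ on their right. An arc from $k$ to $k'$ leaves $N$
once. The other arcs starting on $k$ stay in $N$. All remaining arcs in $X$
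start outside $N$, because $k$ is the only source of $X$ in $N$, and if they
enter $N$ they stay there. Let $\delta$ be the component of the frontier that
$e$ crosses. It separates $k$ from $k'$, so every arc from $k$ to $k'$
crosses it.
\end{proof}

For an almost positive diagram, we apply the lemma to the arc $c_-$ of the
negative crossing. Near $c_-$, draw $k$ and $k'$ pointing north, with $k$ to the
west. Then $\delta$ runs south between them, and the underpass at $c_-$ goes
from southwest to northeast.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,scale=0.9]
\draw[dashed,->] (1,2.4)--(1,0);
\draw[strand] (0,0)--(0,0.9)--(2,1.5)--(2,2.4);
\draw[halo] (1.5,1.05)--(0.5,1.35);
\draw[strand] (2,0)--(2,0.9)--(0,1.5)--(0,2.4);
\node[left] at (0,0.3) {$k$};
\node[right] at (2,0.3) {$k'$};
\node[right] at (1,2.1) {$\delta$};
\draw[->] (3,1.2)--(4,1.2);
\begin{scope}[xshift=5cm]
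\draw[strand] (0,0)--(0,0.7)--(1,0.7)--(1,0);
\draw[strand] (1,2.4)--(1,1.7)--(2,1.7)--(2,2.4);
\draw[strand] (2,0)--(2,0.9)--(0,1.5)--(0,2.4);
\end{scope}
\end{tikzpicture}
\caption{The underpass at $c_-$ is sent around $\delta$.}
\label{fig:I}
\end{figure}

\begin{proof}[Proof of Proposition~\ref{prop:I}]
Reroute the underpass at $c_-$ as follows: from $k$, join $\delta$ just south
of $c_-$, follow $\delta$ all the way around until just north of $c_-$, and go
on to $k'$. See Figure~\ref{fig:I}. The negative crossing disappears, and $k$,
$\delta$ and $k'$ merge into one embedded oriented circle. As there is no other
arc from $k$ to $k'$, the remaining arcs meet this circle from left to right by
Lemma~\ref{lem:curve}. Labeling all circles low, we have a band diagram with
$n-1$ circles and $m-1$ arcs, and Proposition~\ref{prop:band} applies.
\end{proof}

\section{Diagrams of type II}\label{sec:II}
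The next proposition completes the proof of Theorem~\ref{thm:A}.

\begin{proposition}\label{prop:II}
A diagram of type~II with $n$ Seifert circles and $m$ crossings represents the
closure of a product of $m-2$ band generators on $n$ strands.
\end{proposition}

\begin{proof}
Let $c_-$, $k$, $k'$ and $\delta$ be as in Section~\ref{sec:I}. Follow $\delta$
backwards from $c_-$ until it first meets another arc $c_+$ from $k$ to $k'$.
Let $\gamma\subset\delta$ be the piece just traversed, which is oriented from
$c_+$ to $c_-$. By Lemma~\ref{lem:curve}, all arcs that meet the interior of
$\gamma$ cross it from left to right.

Let $I\subset k$ and $I'\subset k'$ be the oriented intervals leading from
$c_-$ to $c_+$. Together with $c_-$ and $c_+$, they bound a rectangle that
contains $\gamma$. Draw it with $c_-$ to the south, $c_+$ to the north, $I$ to
the west and $I'$ to the east, as in Figure~\ref{fig:II}. Since $c_-$ is
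negative, its underpass leads from $k\setminus I$ to the start of $I'$. Since
$c_+$ is positive, its overpass leads from the end of $I$ to $k'\setminus I'$.

Let $J$ and $J'$ be parallel copies of $I$ and $I'$ just outside the rectangle,
and let $\gamma_1$ and $\gamma_2$ be parallel copies of $\gamma$. From west to
east, we see
\[
J,\quad I,\quad \gamma_1,\quad \gamma_2,\quad I',\quad J'.
\]
Reroute the underpass at $c_-$ north along $J$ and then south along $\gamma_2$.
Reroute the overpass at $c_+$ south along $\gamma_1$ and then north along $J'$.
One move happens below the diagram and the other above it, so they do not
interfere.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,scale=0.95]
\foreach \s in {0,6.6}{
\begin{scope}[xshift=\s cm]
\draw (0.7,2.3) circle (0.25);
\draw (2.3,2.3) circle (0.25);
\draw[->] (0.68,2.55)--(0.78,2.55);
\draw[->] (2.32,2.55)--(2.22,2.55);
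\draw[bandarc] (0,2.3)--(0.45,2.3);
\draw[bandarc] (2.05,2.3)--(0.95,2.3);
\draw[bandarc] (2.55,2.3)--(3,2.3);
\draw[bandarc] (-0.9,1.7)--(0,1.7);
\draw[bandarc] (3,1.7)--(3.9,1.7);
\node[right] at (0,3.1) {$I$};
\node[left] at (3,3.1) {$I'$};
\end{scope}}
\draw[dashed,->] (1.5,4.1)--(1.5,0.5);
\node[right] at (1.5,3.1) {$\gamma$};
\draw[strand] (0,-0.4)--(0,0)--(3,0.6)--(3,4)--(0,4.6)--(0,5);
\draw[halo] (2.25,0.15)--(0.75,0.45);
\draw[halo] (0.75,4.15)--(2.25,4.45);
\draw[strand] (3,-0.4)--(3,0)--(0,0.6)--(0,4)--(3,4.6)--(3,5);
\node at (1.5,-0.1) {$c_-$};
\node at (1.5,4.7) {$c_+$};
\node[below] at (0,-0.4) {$k$};
\node[below] at (3,-0.4) {$k'$};
\draw[->] (4.35,2.5)--(5.25,2.5);
\begin{scope}[xshift=6.6cm]
\draw[strand,blue] (0,-0.4)--(0,0)--(-0.35,0.4)--(-0.35,3.8)--(1.65,3.8)
  --(1.65,1.1)--(3,1.1)--(3,4)--(0,4.6)--(0,5);
\draw[strand,red] (3,-0.4)--(3,0)--(0,0.6)--(0,3.5)--(1.35,3.5)
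  --(1.35,0.8)--(3.35,0.8)--(3.35,4.2)--(3,4.6)--(3,5);
\node[left] at (-0.35,3.1) {$J$};
\node[right] at (3.35,3.1) {$J'$};
\node[left] at (1.35,1.5) {$\gamma_1$};
\node[right] at (1.65,1.5) {$\gamma_2$};
\node[below] at (0,-0.4) {low};
\node[below] at (3,-0.4) {high};
\end{scope}
\end{tikzpicture}
\caption{Left: the rectangle between $c_-$ and $c_+$, with a sample of other
circles and arcs. Right: the band diagram after the two reroutings.}
\label{fig:II}
\end{figure}

Both crossings $c_\pm$ have disappeared. The two strands now run along
$J\gamma_2I'$ and $I\gamma_1J'$, which are disjoint parallel copies of one
zigzag. The first closes up with $k\setminus I$ to a circle that passes under
every band it crosses, and we label it low. The second closes up with
$k'\setminus I'$ to a circle that passes over every band it crosses, and we
label it high. Both are disjoint from the other Seifert circles, which we label
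arbitrarily. The remaining arcs meet $I$, $I'$ and $\gamma$ from left to right,
and hence also the copies $J$, $J'$, $\gamma_1$ and $\gamma_2$. So we have a
band diagram with $n$ circles and $m-2$ arcs, and Proposition~\ref{prop:band}
applies.
\end{proof}

\section{Canonical surfaces}\label{sec:can}
To prove Theorem~\ref{thm:B}, we perform the move of Section~\ref{sec:I} at all
negative crossings at once and keep track of the surface. The curves needed for
this are supplied by the following proposition, whose proof we defer to the end
of the section.

\begin{proposition}\label{prop:curves}
Suppose that all cycles in $\Gamma(D)$ have positive weight. Then there are
disjoint oriented simple closed curves $\delta_e$, one for each negative arc
$e$, that avoid the Seifert circles and satisfy the following.
The arc $e$ crosses $\delta_e$ exactly once, from right to left; no other
negative arc meets $\delta_e$; and positive arcs cross $\delta_e$ only from
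left to right.
\end{proposition}

For a band diagram $B$ with only low circles, let $\Sigma(B)$ consist of
disjoint disks bounded by the circles in the ball below $S^2$, together with
the bands, which run just above $S^2$. Such a system of disks is unique up to
isotopy. Applied to the Seifert circles and crossings of a link diagram $D$,
the same recipe gives $\Sigma(D)$.

\begin{lemma}\label{lem:surface}
If all circles of $B$ are low, then $\Sigma(B)$ is quasipositive.
\end{lemma}

\begin{proof}
A slide as in Lemma~\ref{lem:braid} enlarges $\Sigma(B)$ by a strip and a
parallel copy of the disk of $k_2$. These form a disk attached along one
boundary interval, so the isotopy class of the surface is unchanged.
When the circles are concentric and the arcs radial, $\Sigma(B)$ is the surface
of a product of band generators.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that all cycles have positive weight, and take curves $\delta_e$ as in
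Proposition~\ref{prop:curves}. Build a surface $F$ from $\Sigma(D)$ as follows.
Delete the negative bands. Add disks $d_e$ bounded by the $\delta_e$ in the
lower ball, disjoint from each other and from the Seifert disks. For each
negative arc $e$, say from $k$ to $k'$, add two flat strips in $S^2$: one from
$k$ to $\delta_e$ just south of $e$, and one from $\delta_e$ to $k'$ just north
of $e$. Near $e$, the boundary of $F$ is as on the right of Figure~\ref{fig:I}.

The negative edges of $\Gamma(D)$ form a forest, so the disks and strips
together form a disjoint union of disks. Their boundaries and the positive arcs
make up a band diagram $B$ with only low circles. Pushing the interiors of the
strips into the lower ball turns $F$ into $\Sigma(B)$, so $F$ is quasipositive
by Lemma~\ref{lem:surface}. On the other hand, nothing is attached to $d_e$
except two strips. So we may shrink $d_e$, within itself, to a thin
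neighborhood of the short interval of $\delta_e$ spanned by the strips.
This leaves a half-twisted band along $e$ whose edge from southwest to
northeast dips beneath its other edge, which is the negative band that was
deleted. Hence $F$ is isotopic to $\Sigma(D)$.

For the converse we use an annulus, as in \cite{FLL}. The disks and bands along
a cycle $C$ form a $\pi_1$-injective annulus $A\subset\Sigma(D)$. Its core can
be drawn in $S^2$ without crossings, so $\partial A$ consists of two unknots,
and their linking number is $w(C)/2$. Rudolph proved that $\pi_1$-injective
subsurfaces of quasipositive surfaces are quasipositive \cite{Rud92}. So if
$\Sigma(D)$ is quasipositive, then, as $\chi(A)=0$, the link $\partial A$ is
the closure of a braid with $n$ strands and writhe $n$, for some $n$.
By Bennequin's inequality \cite{Ben}, an $r$-strand braid that closes to the
unknot has writhe at most $r-1$. Applying this to both components gives
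$n\leq n-2+w(C)$, so $w(C)>0$.
\end{proof}

It remains to find the curves. The following lemma is closely related to
Traczyk's comparison of the index and the cycle index of a bipartite
graph \cite{Tra}. Its proof adapts the extremal path argument of
Seb\H{o} \cite{Seb}. Paths have no repeated vertices.

\begin{lemma}\label{lem:vertex}
Let $G$ be a finite bipartite graph with edge weights $\pm1$, in which some
edge is negative and all cycles have positive weight. Then there is a vertex
$v$, incident with exactly one negative edge, such that all paths in $G-v$
between distinct neighbors of $v$ have positive weight.
\end{lemma}

\begin{proof}
Cycles have even length, and so have weight at least $2$. Among the paths of
minimal weight, choose a longest one $P$. Let $v$ be its last vertex and $e$
its last edge. By the choice of $P$,
\begin{itemize}
\item[(a)] each terminal segment of $P$ has weight at most $0$, and
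\item[(b)] each non-trivial path that starts at $v$ and is otherwise disjoint
from $P$ has weight at least $1$.
\end{itemize}
By (a), $e$ is negative. A second negative edge at $v$ would end on $P$ by (b),
and would then close up a cycle of negative weight by (a).

Suppose that a path $Q$ in $G-v$ between distinct neighbors of $v$ has
$w(Q)\leq0$. Close it up through $v$ to a cycle $C$. Then $w(C)=2$, $w(Q)=0$,
and both edges of $C$ at $v$ are positive; in particular $e\notin C$.
If $P$ misses $Q$, delete from $C$ a positive edge of $Q$. This leaves two
non-trivial paths starting at $v$ of total weight $1$, contradicting (b).
Otherwise, let $y$ be the last vertex of $P$ on $Q$. One of the two paths in
$C$ from $v$ to $y$ has weight at most $1$. With the terminal segment of $P$
from $y$ to $v$, it forms a cycle of weight at most $1$ by (a), again a
contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:curves}]
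We may treat each region separately. Collapsing the complementary disks of a
region to points gives a weighted graph $G\subset S^2$ whose vertices are
sources and sinks, whose edges run from sources to sinks, and whose cycles have
positive weight. We construct the curves, avoiding the vertices, for all such
graphs, by induction on the number of negative edges. If there is none, there
is nothing to do.

Otherwise take $v$ as in Lemma~\ref{lem:vertex}, with negative edge $e$.
The claim is unaffected by reversing all edges and all curves, so we may assume
that $v$ is a source. Let $S$ be the union of the closed edges at $v$. Each
component $U$ of $S^2\setminus S$ is an open disk. Collapsing the complement of
$U$ to a single sink gives a graph in a sphere with fewer negative edges than
$G$. Its cycles come from cycles of $G$ or from paths in $G-v$ between distinct
neighbors of $v$, so they have positive weight. By induction, we obtain the
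curves $\delta_f$ for all negative edges $f\neq e$, and they are disjoint
from~$S$.

The construction of Lemma~\ref{lem:curve} gives a curve $\delta$ for $e$, so
close to $S$ that it misses all the $\delta_f$. No other edge has the same
endpoints as $e$, since the two would form a cycle of weight at most $0$.
Hence $\delta$ has the properties required of $\delta_e$, except that a
negative edge $f\neq e$ may cross it once, from left to right, just before $f$
ends on $S$. In that case, the interval of $f$ between $\delta_f$ and $\delta$
lies to the left of both curves and meets no other curve. Replace $\delta$ by
its connected sum, along this interval, with a parallel copy of $\delta_f$.
This respects orientations and removes the intersection with $f$. The only new
intersections are with positive edges, from left to right. Doing this for each
such $f$ yields $\delta_e$.
\end{proof}

\begin{thebibliography}{Rud99}

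\bibitem[Ben83]{Ben}
D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff},
Ast\'erisque \textbf{107--108} (1983), 87--161.

\bibitem[BDM02]{BDM}
D.~Bessis, F.~Digne and J.~Michel, \emph{Springer theory in braid groups and
the Birman--Ko--Lee monoid}, Pacific J. Math. \textbf{205} (2002), 287--309.

\bibitem[BKL98]{BKL}
J.~Birman, K.~H.~Ko and S.~J.~Lee, \emph{A new approach to the word and
conjugacy problems in the braid groups}, Adv. Math. \textbf{139} (1998),
322--353.

\bibitem[BB16]{BB}
A.~Bodin and M.~Borodzik, \emph{Intermediate links of plane curves},
arXiv:1602.01411.

\bibitem[FLL23]{FLL}
P.~Feller, L.~Lewark and A.~Lobb, \emph{Almost positive links are strongly
quasipositive}, Math. Ann. \textbf{385} (2023), 481--510; arXiv:1809.06692.

\bibitem[HIK22]{HIK}
J.~Hamer, T.~Ito and K.~Kawamuro, \emph{Positivities of knots and links and the
defect of Bennequin inequality}, Exp. Math. \textbf{31} (2022);
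arXiv:1809.10836.

\bibitem[IS26]{IS}
N.~Iida and T.~Suzuki, \emph{Bennequin-sharp links are strongly quasipositive},
arXiv:2611.38740.

\bibitem[MP93]{MP}
K.~Murasugi and J.~H.~Przytycki, \emph{An index of a graph with applications to
knot theory}, Mem. Amer. Math. Soc. \textbf{106} (1993), no.~508.

\bibitem[Nak00]{Nak}
T.~Nakamura, \emph{Four-genus and unknotting number of positive knots and
links}, Osaka J. Math. \textbf{37} (2000), 441--451.

\bibitem[Rud92]{Rud92}
L.~Rudolph, \emph{A characterization of quasipositive Seifert surfaces
(Constructions of quasipositive knots and links, III)}, Topology \textbf{31}
(1992), 231--237.

\bibitem[Rud99]{Rud99}
L.~Rudolph, \emph{Positive links are strongly quasipositive},
Geom. Topol. Monogr. \textbf{2} (1999), 555--562.

\bibitem[Seb87]{Seb}
A.~Seb\H{o}, \emph{A quick proof of Seymour's theorem on $t$-joins},
Discrete Math. \textbf{64} (1987), 101--103.

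\bibitem[Sto05]{Sto}
A.~Stoimenow, \emph{On polynomials and surfaces of variously positive links},
J. Eur. Math. Soc. \textbf{7} (2005), 477--509.

\bibitem[Tra]{Tra}
P.~Traczyk, \emph{On the index of graphs: index versus cycle index}.

\bibitem[Vog90]{Vog}
P.~Vogel, \emph{Representation of links by braids: a new algorithm},
Comment. Math. Helv. \textbf{65} (1990), 104--113.

\bibitem[Yam87]{Yam}
S.~Yamada, \emph{The minimal number of Seifert circles equals the braid index
of a link}, Invent. Math. \textbf{89} (1987), 347--356.

\end{thebibliography}
\end{document}
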